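\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Ch}{Ch}

\title{The Exact Size of Compact Generating Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a separable metrizable space $M$, let $k(M)$ be the least size of a family of compact sets generating the topology, and $kc(M)$ the least size of a compact cover. When $M$ is not $\sigma$-compact, Gartside and Gilton located $k(M)$ in the interval $[kc(M)\cdot\bb,\cov(kc(M))\cdot\bb]$, where $\cov(\kappa)=\cof([\kappa]^\omega,\subseteq)$.

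Let $\ell(M)$ be the least $\lambda$ such that every point has an open neighborhood $U$, and $\lambda$ many $\sigma$-compact subsets of $U$, with each countable subset of $U$ contained in one of them. It is shown using \textsc{PCF} theory that (1) $k(M)=\ell(M)\cdot\bb$ for every $M$ which is not locally compact, provided $k(M)<\aleph_{\omega_1}$ or Shelah's Weak Hypothesis holds, while (2) if some countable set of regular cardinals has uncountable pcf, then this formula fails in a c.c.c.\ extension. Further, (3) every model has a c.c.c.\ extension in which, for each uncountable value of $kc$, every cardinal in the Gartside--Gilton interval is a value of $k$, while (4) in a Cohen extension of a model of \textsc{CH} at most two are.

Answers to two questions of Gartside and Gilton on the $k$-spread follow.
\end{abstract}

\section{Introduction}

Throughout, spaces are separable and metrizable. A family $\mathcal{K}$ of compact subsets of $M$ is \emph{generating} if every set whose intersection with each member of $\mathcal{K}$ is closed must itself be closed. \emph{How small can a generating family be?} The answer is van Douwen's \emph{$k$-ness number}, $k(M)$, from \cite{vD}. Our purpose is to give a formula for it, and to find out how far it is determined by the \emph{compact covering number} $kc(M)$, the least size of a cover by compact sets.

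Van Douwen settled the $\sigma$-compact case, where the only uncountable value is the bounding number $\bb$. Feng and Gartside \cite{FG} proved $k(M)\le kc(M^\omega)$. The closest work to ours is that of Gartside and Gilton \cite{GG}. They found an exact formula for the number of convergent sequences needed to generate the topology. For compact sets they obtained bounds: if $M$ is not $\sigma$-compact then
\begin{equation}\label{eq:GG}
kc(M)\cdot\bb\ \le\ k(M)\ \le\ \cov(kc(M))\cdot\bb ,
\end{equation}
where $\cov(\kappa)=\cof([\kappa]^\omega,\subseteq)$. They also computed $k(M)$ for totally imperfect spaces, countable powers and analytic spaces.

To replace the interval by a single value we need a finer invariant than $kc$. Let $kc_\omega(M)$ be the least size of a family of $\sigma$-compact subsets of $M$ such that each countable subset of $M$ lies inside one of them. Its local version is
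\[
\ell(M)=\sup_{x\in M}\ \min\{kc_\omega(U): U\text{ is an open neighborhood of }x\}.
\]
For $M$ not $\sigma$-compact, $\ell(M)$ lies between $kc(M)$ and $\cov(kc(M))$. Our main result, Theorem~\ref{th:formula}, is the formula
\begin{equation}\label{eq:main}
k(M)=\ell(M)\cdot\bb\qquad(M\text{ not locally compact}).
\end{equation}
The inequality $\le$ always holds. Equality holds in \textsc{ZFC} whenever $k(M)<\aleph_{\omega_1}$, and for all $M$ under Shelah's Weak Hypothesis. The difficulty is that a generating family need only catch infinitely many terms of each convergent sequence, and from this we must capture whole countable sets. The tool is a theorem of \textsc{PCF} theory about traces on a countable set, proved in Section~\ref{ssec:trace}.

Some \textsc{PCF} assumption is needed. If a countable set of regular cardinals has uncountably many possible cofinalities, then \eqref{eq:main} fails in a c.c.c.\ extension (Theorem~\ref{th:failure}). A model with such a set is constructed from large cardinals in Gitik's preprint \cite{Gitik}; none of our proofs depends on that construction. Moreover, extending the \textsc{ZFC} range from $k(M)<\aleph_{\omega_1}$ to $k(M)\le\aleph_{\omega_1}$ is equivalent to proving that $\cov(\aleph_\delta)<\aleph_{\omega_1}$ for all countable $\delta$ (Corollary~\ref{cor:sharp}).

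In Section~\ref{ssec:values} we ask which cardinals allowed by \eqref{eq:GG} really occur. The \emph{$k$-spread}, $\sigma_k(\kappa)$, is the size of $\{k(M):kc(M)=\kappa\}$. Large finite spreads, and infinite ones, are obtained in \cite[Theorems~3.16 and~3.17]{GG} from conjectures which imply that the covering number and the pseudopower differ somewhere. It is asked there whether the spread can be uncountable, and whether a cardinal in the interval can be omitted. We show (Theorem~\ref{th:all}) that \emph{every} model has a c.c.c.\ extension, with $\bb=\aleph_1$ and the continuum $\cc$ arbitrarily large, where
\[
\{k(M):kc(M)=\kappa\}=[\kappa\cdot\bb,\cov(\kappa)\cdot\bb]\quad\text{for all uncountable }\kappa\le\cc .
\]
In contrast, after adding Cohen reals to a model of \textsc{CH} there are at most two values for each $\kappa$, given by the exact analog of the formula for convergent sequences (Theorem~\ref{th:cohen}). So, relative to a supercompact cardinal and with no conjecture, both questions have positive answers.

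\section{Preliminaries}

\subsection{Covers by $\sigma$-Compact Sets}

\paragraph{Known Facts}
From van Douwen \cite{vD} (see also \cite[Section~1 and Theorem~3.7]{GG}) we use that $k(M)\le\bb$ if $M$ is $\sigma$-compact, and $k(M)\ge\bb$ if $M$ is not locally compact. The bounds \eqref{eq:GG} are \cite[Theorem~3.8]{GG}. As usual $\dd$ is the dominating number.

We have $\cov(\aleph_n)=\aleph_n$ for $1\le n<\omega$. For uncountable $\kappa$ we have $\kappa^\omega=\cov(\kappa)\cdot\cc$, and $\cov(\kappa)$ is unchanged by c.c.c.\ forcing. A theorem of Brian \cite[Theorem~2.16]{GG} says that, given fewer than $\cov(\kappa)$ countable subsets of $\kappa$, some infinite subset of $\kappa$ has finite intersection with each.

\paragraph{Elementary Bounds}
A family of compact sets is generating if and only if, whenever $x_n\to x$ with all $x_n\neq x$, some member contains $x_n$ for infinitely many $n$. We use this without comment. Note too that a $\sigma$-compact set meets an open set in a $\sigma$-compact set, so $kc_\omega(U)\le kc_\omega(M)$ for $U$ open in $M$.

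\begin{lem}\label{l:glue}
Let $\mathcal{S}$ be a family of $\sigma$-compact subsets of $M$ such that for each convergent sequence some member contains the limit and a tail. Then $k(M)\le|\mathcal{S}|\cdot\bb$.
\end{lem}
\begin{proof}
For each $S\in\mathcal{S}$ take a generating family for $S$ of size at most $\bb$. The union of these families is generating for $M$.
\end{proof}

\begin{lem}\label{l:basic}
Always $k(M)\le\ell(M)\cdot\bb$. If $M$ is not $\sigma$-compact then
\[kc(M)\le\ell(M)\le kc_\omega(M)\le\cov(kc(M)).\]
\end{lem}
\begin{proof}
Cover $M$ by countably many open sets $U$ with $kc_\omega(U)\le\ell(M)$, and let $\mathcal{S}$ be the union of witnessing families. Then $|\mathcal{S}|\le\ell(M)\cdot\omega$, Lemma~\ref{l:glue} applies to $\mathcal{S}$, and $\mathcal{S}$ covers $M$. This gives the bounds on $k(M)$ and $kc(M)$. Clearly $\ell(M)\le kc_\omega(M)$. For the last inequality, take a compact cover $\{K_\alpha:\alpha<kc(M)\}$ and use the sets $\bigcup_{\alpha\in C}K_\alpha$, with $C$ ranging over a cofinal subset of $[kc(M)]^\omega$.
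\end{proof}

\subsection{\textsc{PCF} Theory}

\paragraph{Possible Cofinalities}
For a set $a$ of regular cardinals, $\pcf(a)$ is the set of cofinalities of ultraproducts $\prod a/U$. The set $a$ is \emph{progressive} if $|a|<\min a$. For a set $B$ put $\Ch_B(\lambda)=\sup(B\cap\lambda)$. By a \emph{submodel} we mean an elementary submodel of $(H(\Psi),\in,\lhd)$, where $\Psi$ is a sufficiently large regular cardinal and $\lhd$ is a well-order. The following theorems of Shelah \cite{Sh} are all proved in \cite{AM}.

\begin{enumerate}[label=(P\arabic*),topsep=2pt,itemsep=1pt]
\item If $a$ is progressive then $\pcf(a)$ has a maximum. Any $\theta$ many members of $\prod a$ have an upper bound modulo the ideal
$J_{\le\theta}[a]=\{x\subseteq a:\pcf(x)\subseteq\theta+1\}$.
\item If $a$ and $b\subseteq\pcf(a)$ are progressive then $\pcf(b)\subseteq\pcf(a)$. Further (\emph{localization}), each member of $\pcf(b)$ is in $\pcf(b_0)$ for some $b_0\subseteq b$ with $|b_0|\le|a|$.
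\item If $\delta$ is a countable limit ordinal and $a$ is the set of uncountable regular cardinals below $\aleph_\delta$, then $\pcf(a)$ is an interval of regular cardinals with maximum $\cov(\aleph_\delta)$.
\item For each countable set $a$ of regular cardinals above $\aleph_3$ there are a parameter $p(a)$ and a set $F(a)\subseteq\prod a$, of size at most $\max\pcf(a)$, with the following property. Let $B$ be the union of a continuous increasing chain $(B_\xi)_{\xi<\omega_3}$ of submodels with $B_\xi\in B_{\xi+1}$. If $|B|=\aleph_3$, $\omega_3\subseteq B$ and $a,p(a)\in B$, then $\Ch_B\res a\in F(a)$.
\end{enumerate}
In (P4), $p(a)$ is a system of minimally obedient universal sequences, and $F(a)$ consists of the pointwise maxima of finitely many of their terms; see \cite[Section~5]{AM}.

\paragraph{Tractable Cardinals}
Call an infinite cardinal $\theta$ \emph{tractable} if the uncountable regular cardinals $\le\theta$ can be split into countably many sets $R_k$, so that $\max\pcf(a)\le\theta$ for every nonempty countable $a$ contained in a single $R_k$.

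For singular $\mu$ of countable cofinality, $\pp(\mu)$ is the supremum of the cofinalities of $\prod a/U$, where $a$ is a countable set of regular cardinals cofinal in $\mu$ and $U$ is an ultrafilter containing no bounded set. \emph{Shelah's Weak Hypothesis} \cite{ShSk} asserts that for each $\lambda$ only countably many singular $\mu<\lambda$ have $\pp(\mu)\ge\lambda$. We need it only for $\mu$ of countable cofinality.

\begin{lem}\label{l:tractable}
If $E=\{\mu\le\theta:\mu>\cof(\mu)=\omega,\ \pp(\mu)>\theta\}$ is countable then $\theta$ is tractable. Hence every infinite $\theta<\aleph_{\omega_1}$ is tractable, and under the Weak Hypothesis every infinite cardinal is.
\end{lem}
\begin{proof}
Fix a cofinal sequence $(\nu(n))_n$ in each $\nu\in E$. Label an uncountable regular $\lambda\le\theta$ by $(\nu,n)$, where $\nu$ is the least member of $E$ above $\lambda$ and $n$ is least with $\lambda<\nu(n)$. Use one further label for those $\lambda$ with no member of $E$ above them. There are countably many labels.

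Let $a$ be a countable set of cardinals with the same label, and $U$ a nonprincipal ultrafilter on $a$. Let $\mu$ be least with $a\cap\mu\in U$. Then $\mu\le\theta$ and $a\cap\mu$ is cofinal in $\mu$, so $\mu$ is singular of countable cofinality. If $\mu$ were in $E$, the label would be some $(\nu,n)$ with $\nu\le\mu$, and $a$ would be bounded by $\nu(n)<\mu$. So $\mu\notin E$, and $\cof(\prod a/U)\le\pp(\mu)\le\theta$.
\end{proof}

\paragraph{Guessing Clubs}
The next lemma combines Shelah's partial square and club guessing arguments. We include the short proof.

\begin{lem}\label{l:guess}
There are families $\mathcal{P}_\xi$, for $\xi<\omega_3$, each of size at most $\aleph_2$, such that every club of $\omega_3$ contains a set $s$ of order type $\omega_1$ with $s\cap\xi\in\mathcal{P}_\xi$ for all $\xi\in s$.
\end{lem}
\begin{proof}
Write each $\eta<\omega_3$ as the union of a continuous nondecreasing chain $(x_{\eta,\rho})_{\rho<\omega_2}$ of sets of size at most $\aleph_1$. For $\xi<\eta$, club many $\rho$ satisfy $x_{\eta,\rho}\cap\xi=x_{\xi,\rho}$. So for $\eta$ of cofinality $\omega_1$, a diagonal intersection gives a $\rho$ such that $x_\eta:=x_{\eta,\rho}$ contains a club of $\eta$, and $x_\eta\cap\xi=x_{\xi,\rho}$ for all $\xi\in x_\eta$.

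We claim there is a club $E\subseteq\omega_3$ such that for every club $c$ there is an $\eta$ of cofinality $\omega_1$ with $x_\eta\cap E$ cofinal in $\eta$ and contained in $c$. If not, build a decreasing sequence of clubs $(E_\tau)_{\tau<\omega_2}$ in which $c=E_{\tau+1}$ witnesses the failure of $E_\tau$. Let $\eta$ be a limit point of $\bigcap_\tau E_\tau$ of cofinality $\omega_1$. Each $x_\eta\cap E_\tau$ is cofinal in $\eta$, so these $\aleph_2$ sets strictly decrease. This contradicts $|x_\eta|\le\aleph_1$.

Put $\mathcal{P}_\xi=\{x_{\xi,\rho}\cap E:\rho<\omega_2\}$. Given $c$, take $\eta$ as in the claim and let $s$ consist of the first $\omega_1$ elements of $x_\eta\cap E$.
\end{proof}

\subsection{Traces on a Countable Set}\label{ssec:trace}

Given sets $T_\alpha$, for $\alpha<\theta$, and $C\subseteq\theta$, write $T_C=\bigcup_{\alpha\in C}T_\alpha$. Suppose the $T_\alpha$ are subsets of a countable set. Then $T_\theta=T_C$ for some countable $C$, but to be sure of finding such a $C$ in a family chosen in advance, that family must have size $\cov(\theta)$. We show that $\theta$ sets are enough if countably many of them may share the work.

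The proof repeatedly cuts a set down to one of smaller size, as in the proofs of Shelah's cov vs.\ pp theorem in \cite[Chapter~II]{Sh} and by Eisworth \cite{Eis}. Here the cuts must be made coherently along a sequence of length $\omega_1$ whose terms depend on the earlier cuts. Lemma~\ref{l:guess} makes that possible.

\begin{thm}\label{th:trace}
Let $\theta$ be tractable. There is a family $\mathcal{D}$ of at most $\theta$ countable subsets of $\theta$ with the following property. For any subsets $T_\alpha$, $\alpha<\theta$, of a countable set, there are $C_0\subseteq C_1\subseteq\cdots$ in $\mathcal{D}$ such that every $T_\alpha$ is contained in some $T_{C_n}$.
\end{thm}
\begin{proof}
If $\theta\le\aleph_3$, take $\mathcal{D}$ cofinal in $[\theta]^\omega$. So let $\theta>\aleph_3$. Fix sets $R_k$ witnessing tractability, and delete $\aleph_1,\aleph_2,\aleph_3$ from them. Fix also the following assignments:
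\begin{itemize}[noitemsep,topsep=2pt]
\item to each countable set $a$ of regular cardinals in $(\aleph_3,\theta]$, the objects $p(a)$ and $F(a)$ of (P4);
\item to each $\delta<\theta$ of cofinality $\omega_3$, a club $e_\delta\subseteq\delta$ of order type $\omega_3$;
\item to each $D\subseteq\theta$ with $|D|>\aleph_3$, an increasing sequence $(D(\zeta):\zeta<\cof|D|)$ of sets of size less than $|D|$ with union $D$.
\end{itemize}
Let $N$ be a submodel of size $\theta$ with $\theta+1\subseteq N$, having these assignments and $(R_k)_k$ as elements. Each element of $N$ of size at most $\theta$ is a subset of $N$. Let $\mathcal{D}$ consist of the countable subsets of $\theta$ which belong to $N$.

Call a set \emph{covered} if it is contained in a countable element of $N$. The product of two covered sets is covered, and so is the image of a covered set under a function in $N$. Since $\cov(\aleph_3)=\aleph_3$,
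\begin{equation}\label{eq:small}
\text{if $Z\in N$ and $|Z|\le\aleph_3$, then every countable subset of $Z$ is covered.}
\end{equation}

Suppose $(T_\alpha)_{\alpha<\theta}$ is a counterexample. As $\mathcal{D}$ is closed under finite unions, for every countable $\mathcal{C}\subseteq\mathcal{D}$ there is an $\alpha$ with $T_\alpha\not\subseteq T_C$ for all $C\in\mathcal{C}$.

\smallskip
\emph{Step 1: the submodels.}
Take a continuous increasing chain $(B_\xi)_{\xi<\omega_3}$ of submodels of size $\aleph_2$ with $(B_\zeta)_{\zeta\le\xi}\in B_{\xi+1}$. Arrange that $\omega_2\subseteq B_0$, and that $B_0$ has as elements $\theta$, $N$, $(T_\alpha)_\alpha$, $(R_k)_k$, the assignments, and the sequence $(\mathcal{P}_\xi)_\xi$ of Lemma~\ref{l:guess}. Let $B=\bigcup_\xi B_\xi$. Note that $\xi\in B_{\xi+1}$, so $\mathcal{P}_\xi\subseteq B_{\xi+1}$ and $\omega_3\subseteq B$.

Let $\lambda\in B_\zeta$ be regular with $\aleph_3<\lambda\le\theta$. The sequence $(\Ch_{B_\xi}(\lambda):\zeta\le\xi<\omega_3)$ is strictly increasing, continuous and cofinal in $\Ch_B(\lambda)<\lambda$. So its $\xi$th term lies in $e_{\Ch_B(\lambda)}$ for club many $\xi$. Each $B_\zeta$ has size $\aleph_2$, so by diagonal intersection and continuity of the chain there is a club $c\subseteq\omega_3$ such that
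\begin{equation}\label{eq:club}
\Ch_{B_\xi}(\lambda)\in e_{\Ch_B(\lambda)}\quad\text{for all $\xi\in c$ and all regular $\lambda\in B_\xi\cap(\aleph_3,\theta]$.}
\end{equation}
Take $s\subseteq c$ as in Lemma~\ref{l:guess}, with increasing enumeration $(\sigma_j)_{j<\omega_1}$, and put $B^j=B_{\sigma_{j+1}}$. The sequence $(B^l)_{l<j}$ is definable from $s\cap\sigma_j$ and $(B_\zeta)_{\zeta\le\sigma_j}$, both of which are in $B_{\sigma_j+1}\subseteq B^j$. Hence
\begin{equation}\label{eq:approach}
(B^l)_{l<j}\in B^j\qquad\text{for all }j<\omega_1 .
\end{equation}
For $i<\omega_1$ and $n<\omega$ write $B^{i,n}$ for $B^{\omega\cdot i+n}$.

\smallskip
\emph{Step 2: the recursion.}
A \emph{type} is a finite sequence from $\omega\cup\{*\}$. We define ordinals $\alpha_i<\theta$ and types $t_i$ for $i<\omega_1$.

At stage $i$, for each type $t$ such that $\{\alpha_j:j<i,\ t_j=t\}$ is covered, let $C_{i,t}$ be the $\lhd$-least member of $\mathcal{D}$ containing that set. There are countably many types, so we may let $\alpha_i$ be least such that
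\begin{equation}\label{eq:new}
T_{\alpha_i}\not\subseteq T_{C_{i,t}}\quad\text{whenever $C_{i,t}$ is defined.}
\end{equation}
Next we define sets $D_{i,n}$ containing $\alpha_i$, starting from $D_{i,0}=\theta$. If $|D_{i,n}|\le\aleph_3$ we stop, and $t_i$ has length $n$. Otherwise let $\lambda_{i,n}=\cof|D_{i,n}|$, and proceed by cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item If $\lambda_{i,n}\le\aleph_3$, put $t_i(n)=*$ and let $\zeta_{i,n}$ be the least $\zeta$ with $\alpha_i\in D_{i,n}(\zeta)$.
\item If $\lambda_{i,n}>\aleph_3$, let $t_i(n)$ be the $k$ with $\lambda_{i,n}\in R_k$, and put $\zeta_{i,n}=\Ch_{B^{i,n}}(\lambda_{i,n})$.
\end{itemize}
In both cases $\zeta_{i,n}<\lambda_{i,n}$, and we set $D_{i,n+1}=D_{i,n}(\zeta_{i,n})$.

The whole construction up to and including $\alpha_i$, $D_{i,n}$ and $\lambda_{i,n}$ is definable from parameters in $B_0$ and the sequence $(B^l)_{l<\omega\cdot i+n}$. By \eqref{eq:approach} it belongs to $B^{i,n}$. So in the second case the least $\zeta$ with $\alpha_i\in D_{i,n}(\zeta)$ is in $B^{i,n}$, and hence is at most $\zeta_{i,n}$. Thus $\alpha_i\in D_{i,n+1}$ in both cases. The cardinals $|D_{i,n}|$ strictly decrease, so the process stops and $t_i$ is defined.

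\smallskip
\emph{Step 3: every $C_{i,t}$ is defined.}
Fix $i$ and $t$, and let $Q=\{j<i:t_j=t\}$, which we may assume is nonempty. We show by induction on $n\le|t|$ that $\{D_{j,n}:j\in Q\}$ is covered. This is clear for $n=0$. The map $(D,\zeta)\mapsto D(\zeta)$ is in $N$, so to pass from $n<|t|$ to $n+1$ it suffices to show that $\{\zeta_{j,n}:j\in Q\}$ is covered. If $t(n)=*$, this is a countable subset of $\omega_3$, and \eqref{eq:small} applies.

Suppose $t(n)=k$. By the induction hypothesis $a_0=\{\lambda_{j,n}:j\in Q\}$ is covered. Hence there is a countable $a\in N$ with $a_0\subseteq a\subseteq R_k$. Since $a_0\in B^{i,0}\subseteq B$ and $N\in B$, elementarity lets us take $a\in N\cap B$. Then $a\subseteq B$ and $p(a)\in B$, so (P4) puts $h=\Ch_B\res a$ in $F(a)$. Now $F(a)\in N$ and $|F(a)|\le\max\pcf(a)\le\theta$, so $h\in N$. Therefore
\[
Z=\bigcup_{\lambda\in a}e_{h(\lambda)}
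\]
is an element of $N$ of size $\aleph_3$. For $j\in Q$ we have $\lambda_{j,n}\in B^{j,n}$, so \eqref{eq:club} gives $\zeta_{j,n}\in Z$. By \eqref{eq:small} the induction is complete.

At $n=|t|$ we get a countable element of $N$ containing each $D_{j,|t|}$, $j\in Q$. The union of those of its members which are subsets of $\theta$ of size at most $\aleph_3$ is in $N$, has size at most $\aleph_3$, and contains $\{\alpha_j:j\in Q\}$. By \eqref{eq:small} this last set is covered, as required.

\smallskip
Finally, take a type $t$ which equals $t_i$ for uncountably many $i$. For each such $i$, Step~3 and \eqref{eq:new} give a point of $T_{\alpha_i}$ lying in no $T_{\alpha_j}$ with $j<i$ and $t_j=t$. These are uncountably many distinct points of a countable set, a contradiction.
\end{proof}

\section{The Minimum Size of Compact Generating Families}

\subsection{Exactly How Many Compact Sets Are Needed?}

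\paragraph{The Formula}

\begin{thm}\label{th:formula}
Let $M$ be separable metrizable and not locally compact. Then $k(M)\le\ell(M)\cdot\bb$, and if $k(M)$ is tractable then
\[k(M)=\ell(M)\cdot\bb .\]
In particular equality holds if $k(M)<\aleph_{\omega_1}$, if $\ell(M)\le\aleph_{\omega_1}$, or if Shelah's Weak Hypothesis holds.
\end{thm}
\begin{proof}
The inequality is in Lemma~\ref{l:basic}. Suppose $\theta=k(M)$ is tractable. As $\bb\le\theta$, we need only show $\ell(M)\le\theta$. Let $\{K_\alpha:\alpha<\theta\}$ be a generating family of compact sets, and take $\mathcal{D}$ from Theorem~\ref{th:trace}. Each $K_C=\bigcup_{\alpha\in C}K_\alpha$, for $C\in\mathcal{D}$, is $\sigma$-compact.

Assume $\ell(M)>\theta$. Then some point $x$ has a decreasing open neighborhood base $(U_n)_n$ with $kc_\omega(U_n)>\theta$ for all $n$. There are at most $\theta$ sets $U_n\cap(K_C\cup\{x\})$, for $C\in\mathcal{D}$, so some countable $Y_n\subseteq U_n$ is contained in none of them. Let $Y=\bigcup_nY_n$. Applying Theorem~\ref{th:trace} to $T_\alpha=K_\alpha\cap Y$, we get $C_0\subseteq C_1\subseteq\cdots$ in $\mathcal{D}$ such that each $K_\alpha\cap Y$ is contained in some $K_{C_m}$.

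Choose $y_n\in Y_n\setminus(K_{C_n}\cup\{x\})$. Then $y_n\to x$ and $y_n\ne x$. But if $K_\alpha\cap Y\subseteq K_{C_m}$, then $y_n\notin K_\alpha$ for all $n\ge m$. So the $K_\alpha$ are not generating, a contradiction.

The last sentence follows from Lemma~\ref{l:tractable}, noting that a failure of equality forces $k(M)<\ell(M)$.
\end{proof}

\paragraph{Homogeneous Spaces and Powers}
The relation between $k(M^\omega)$ and $k(M)$ is raised in \cite{GG}. For homogeneous spaces, such as topological groups, the formula determines it.

\begin{cor}
Let $M$ be homogeneous and not locally compact, with $k(M)$ tractable. Then $k(M)=kc_\omega(M)\cdot\bb$ and $k(M^\omega)=k(M)\cdot\dd$.
\end{cor}
\begin{proof}
Given a nonempty open $U$, choose autohomeomorphisms $h_n$ with $M=\bigcup_nh_n(U)$. If $Y\subseteq M$ is countable and $S$ contains $U\cap\bigcup_nh_n^{-1}(Y)$, then $Y\subseteq\bigcup_nh_n(S)$. So $kc_\omega(M)\le kc_\omega(U)$. Hence $\ell(M)=kc_\omega(M)$, and the first claim follows.

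By \cite[Theorem~3.12]{GG}, $k(M^\omega)=kc(M^\omega)\ge\dd$. Sending a compact $K\subseteq M^\omega$ to the union of its projections shows $kc_\omega(M)\le kc(M^\omega)$. If $S$ is $\sigma$-compact then $S^\omega$ is a union of at most $\dd$ compact sets, so $kc(M^\omega)\le kc_\omega(M)\cdot\dd$. Thus $k(M^\omega)=kc_\omega(M)\cdot\dd=k(M)\cdot\dd$.
\end{proof}

\subsection{Which Values Occur?}\label{ssec:values}

\paragraph{Realizing $\sigma$-Ideals}
Let $V$ be any model of \textsc{ZFC} and $\chi$ a cardinal. Form a finite support iteration of c.c.c.\ forcings of length $\omega_1$, with intermediate models $V_i$ for $i<\omega_1$, such that $V_{i+1}$ satisfies $\mathrm{MA}(\mu_i)$, where $\mu_i=\chi\cdot\cc^{V_i}$. Call the final model $W_\chi$. Call a set \emph{early} if it belongs to some $V_i$ with $i<\omega_1$. By the chain condition every real is early, and so is every countable sequence of early sets. Compact and $\sigma$-compact subsets of $2^\omega$ are given by their codes, and reinterpreted in larger models.

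We use these classical consequences of $\mathrm{MA}(\mu)$; see \cite{MS,Kunen}.
\begin{itemize}[noitemsep,topsep=2pt]
\item If $P\subseteq R\subseteq2^\omega$ and $|R|\le\mu$, then $P=F\cap R$ for some $\sigma$-compact $F\subseteq2^\omega$.
\item No nonempty perfect subset of $2^\omega$ is a union of $\mu$ relatively meager sets.
\item $\bb>\mu$ and $2^\mu=\cc$.
\end{itemize}
It follows that in $W_\chi$ we have $\bb=\dd=\aleph_1$, the $\mu_i$ strictly increase to $\cc>\chi$, and $(2^\lambda)^V<\cc$ for all $\lambda<\cc$.

The next result, in the spirit of Hechler's realization theorem \cite{Hechler}, turns an abstract $\sigma$-ideal into the trace of the $\sigma$-compact subsets of a space.

\begin{lem}\label{l:realize}
In $W_\chi$, let $X\in V$ have size less than $\cc$. Let $\mathcal{A}=\bigcup_{i<\omega_1}\mathcal{A}_i$ be a family of subsets of $X$ which covers $X$, with each $\mathcal{A}_i$ early. Then there are a separable metrizable space $M\supseteq X$ and $\sigma$-compact sets $H_i\subseteq M$, for $i<\omega_1$, such that:
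\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item each point of $M\setminus X$ is in $H_i$ for all sufficiently large $i$;
\item each $A\in\mathcal{A}$ is contained in a $\sigma$-compact set $F_A\subseteq M$;
\item for each compact $K\subseteq M$, countably many members of $\mathcal{A}$ cover $K\cap X$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $X$ with a subset of $2^\omega$ by an early injection. By recursion on $i<\omega_1$ we choose $\sigma$-compact sets $H_i$ and $F^i_A$, for $A\in\mathcal{A}_i$, and a set $Y_i\subseteq2^\omega\setminus X$. The data of each stage will be early.

At stage $i$ pick $\gamma=\gamma_i$ in $[i,\omega_1)$ so that $V_\gamma$ contains the injection, $\mathcal{A}_i$, and the construction so far. Let $R=2^\omega\cap V_\gamma$. Working in $V_{\gamma+1}$, choose $\sigma$-compact subsets of $2^\omega$ with
\[
H_i\cap R=R\setminus\Big(X\cup\bigcup_{j<i}Y_j\Big),\qquad F^i_A\cap R=A\quad(A\in\mathcal{A}_i).
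\]
Consider the nonempty perfect sets $L$, coded in $V_{\gamma+1}$, in which all the sets $H_j$ and $F^j_A$ with $j\le i$ have meager trace. (This condition on the codes is absolute.) Working in $V_{\gamma+2}$, choose for each such $L$ a point of $L\setminus V_{\gamma+1}$ outside all those sets. Let $Y_i$ be the set of chosen points.

Put $M=2^\omega\setminus\bigcup_iY_i$, so $X\subseteq M$. The sets $H_j$ and $F^j_A$ miss $Y_i$ for $i<j$ by their choice, and for $i\ge j$ by the choice of $Y_i$. So they are subsets of $M$, and (ii) holds. Each real is in $V_{\gamma_i}$ for all large $i$, and (i) follows.

For (iii), let $I$ be the $\sigma$-ideal on $X$ generated by $\mathcal{A}$. It contains all singletons. Suppose $K\subseteq M$ is compact and $K\cap X\notin I$. Remove from $K$ all basic open sets $O$ with $O\cap K\cap X\in I$, and call the remainder $L$. Then $L$ is compact and nonempty, and each nonempty relatively open subset of $L$ meets $X$ in a set outside $I$. In particular $L$ is perfect. Each $H_j$ and $F^j_A$ meets $X$ in a member of $I$, so its trace on $L$ has empty interior. Being $\sigma$-compact, that trace is meager in $L$. For large $i$ the set $L$ is coded in $V_{\gamma_i}$, and so it meets $Y_i$. This contradicts $L\subseteq M$.
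\end{proof}

\paragraph{Every Value Can Be Attained}

\begin{thm}\label{th:all}
Let $V$ be any model of \textsc{ZFC} and $\chi$ any cardinal. In the c.c.c.\ extension $W_\chi$ we have $\bb=\dd=\aleph_1$ and $\cc>\chi$, and for every uncountable $\kappa\le\cc$,
\[
\{k(M):kc(M)=\kappa\}=\{\lambda:\lambda\text{ is a cardinal and }\kappa\le\lambda\le\cov(\kappa)\}.
\]
\end{thm}
\begin{proof}
One inclusion is \eqref{eq:GG}. If $\kappa=\cc$ the right side is $\{\cc\}$, and a Bernstein set attains it. So let $\kappa<\cc$ and $\kappa\le\lambda\le\cov(\kappa)$. Note that $\lambda\le(2^\kappa)^V<\cc$.

Suppose first that $\cof(\lambda)>\omega$. Let $Z=([\lambda]^{<\lambda})^V$ and $X=\kappa\times Z$, so $|X|<\cc$. Let $\mathcal{A}\in V$ consist of the sets
\[
A_\beta=\{\beta\}\times Z\quad(\beta<\kappa),\qquad A'_\alpha=\kappa\times\{z\in Z:\alpha\notin z\}\quad(\alpha<\lambda).
\]
Let $M_0$ be the space given by Lemma~\ref{l:realize}. Let $M=(M_0\times\omega)\cup\{\infty\}$, where $M_0\times\omega$ is open and the sets $(M_0\times[n,\omega))\cup\{\infty\}$ form a base at $\infty$. This space is separable and metrizable.

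The sets $H_i$ and $F_{A_\beta}$ cover $M_0$, so $kc(M)\le\kappa$. As $\cof(\lambda)>\omega$, countably many members of $Z$ never cover $\lambda$, so each countable subset of $X$ lies in some $A'_\alpha$. Hence each countable subset of $M$ lies in one of the $\sigma$-compact sets $((H_i\cup F_{A'_\alpha})\times\omega)\cup\{\infty\}$. By Lemma~\ref{l:glue}, $k(M)\le\lambda$.

Now let $\mathcal{K}$ be a family of fewer than $\lambda$ compact subsets of $M$. Applying (iii) in each copy of $M_0$, we find for each $K\in\mathcal{K}$ countable sets $C_K\subseteq\kappa$ and $E_K\subseteq\lambda$ such that
\[
((\beta,z),n)\in K\ \Longrightarrow\ \beta\in C_K\ \text{ or }\ E_K\not\subseteq z .
\]
The union of the $E_K$ has size less than $\lambda$, so by the chain condition it is contained in some $z\in Z$. For this $z$, if $((\beta,z),n)\in K$ then $\beta\in C_K$.

If $|\mathcal{K}|<\kappa$ then the $C_K$ do not cover $\kappa$, so $\mathcal{K}$ does not cover $M$. Thus $kc(M)=\kappa$. In any case $|\mathcal{K}|<\cov(\kappa)$, so Brian's theorem gives distinct $\beta_n<\kappa$, only finitely many of which lie in any one $C_K$. The points $((\beta_n,z),n)$ converge to $\infty$, and each $K\in\mathcal{K}$ contains only finitely many of them. Thus $k(M)=\lambda$.

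If $\cof(\lambda)=\omega$, take uncountable regular $\lambda_n$ increasing to $\lambda$, and put $\kappa_n=\min(\kappa,\lambda_n)$. Then $\kappa_n\le\lambda_n\le\cov(\kappa_n)$, so there are spaces $M_n$ with $kc(M_n)=\kappa_n$ and $k(M_n)=\lambda_n$. Their topological sum has compact covering number $\sup_n\kappa_n=\kappa$ and $k$-ness number $\sup_n\lambda_n=\lambda$.
\end{proof}

\begin{cor}\label{cor:spread}
Assume \textsc{GCH}, let $\kappa$ be supercompact, and let $\alpha$ be any ordinal. In some forcing extension $\sigma_k(\kappa)=|\alpha+2|$. So the $k$-spread can be exactly $n$ for any finite $n\ge2$, can be exactly $\aleph_0$, and can be uncountable and arbitrarily large.
\end{cor}
\begin{proof}
Make $\kappa$ indestructible \cite{Laver}, add $\kappa^{+\alpha+1}$ Cohen subsets of $\kappa$, and apply Prikry forcing. In this standard model $\kappa$ is a strong limit of countable cofinality, and $\cov(\kappa)=2^\kappa=\kappa^{+\alpha+1}$. Now pass to $W_\kappa$.
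\end{proof}

\paragraph{Cohen Reals - At Most Two Values}
For the rest of this subsection $V$ satisfies \textsc{CH}, $J$ is an infinite set, $G$ is $\mathrm{Fn}(J,2)$-generic over $V$, and we work in $V[G]$. Then $\bb=\aleph_1$. Powers $\nu^\omega$ are computed in $V$, so $\cov(\nu)=\nu^\omega$ for all uncountable $\nu$. The next proof uses the familiar $\Delta$-system analysis of Cohen extensions, which goes back to Kunen.

\begin{lem}\label{l:thin}
If $\nu=\nu^\omega$ is infinite and $kc(M)>\nu$, then $M$ has a subset of size $\nu^+$ which meets every compact subset of $M$ in a countable set.
\end{lem}
\begin{proof}
Embed $M$ in the Hilbert cube, with a fixed countable base coded in $V$. For $\alpha<\nu^+$ choose $J_\alpha$, $x_\alpha$ and $s_\alpha$ as follows. Let $J_\alpha\in V$ be a subset of $J$ of size at most $\nu$ containing $J_\beta\cup s_\beta$ for all $\beta<\alpha$. The model $V[G\res J_\alpha]$ has at most $\nu$ reals, so we can pick $x_\alpha\in M$ lying in no compact subset of $M$ coded there. Let $s_\alpha\in V$ be a countable subset of $J$ with $x_\alpha\in V[G\res s_\alpha]$. The points $x_\alpha$ are distinct.

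If $\cof(\alpha)=\omega_1$, then $s_\alpha\cap\bigcup_{\beta<\alpha}J_\beta$ equals $s_\alpha\cap J_\beta$ for some $\beta<\alpha$, and so it is in $V$. By Fodor's lemma and $\nu^\omega=\nu$, this set has a constant value $r$ for all $\alpha$ in some set $S$ of size $\nu^+$. The sets $s_\alpha\setminus r$, for $\alpha\in S$, are pairwise disjoint. We show that $\{x_\alpha:\alpha\in S\}$ is as required.

Let $K\subseteq M$ be compact. It is coded in $V[G\res u]$ for some countable $u\in V$ containing $r$. All but countably many $\alpha\in S$ satisfy $s_\alpha\cap u=r$. Suppose $x_\alpha\in K$ for such an $\alpha$. In $V[G\res r]$ take an $\mathrm{Fn}(s_\alpha\setminus r,2)$-name $\dot x$ for $x_\alpha$. Since $G\res(s_\alpha\setminus r)$ is generic over $V[G\res u]$, one of its conditions, $p$, forces $\dot x\in K$ over that model.

In $V[G\res r]$ let $L$ be the complement of the union of all basic open $O$ such that $p\Vdash\dot x\notin O$. Then $x_\alpha\in L$. If a basic open $O$ misses $K$, then no $q\le p$ forces $\dot x\in O$ over $V[G\res r]$, because a filter through $q$ generic over $V[G\res u]$ would put $\dot x$ in $O\cap K$. Hence $L\subseteq K\subseteq M$. But $L$ is compact and coded in $V[G\res J_\alpha]$, contrary to the choice of $x_\alpha$.
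\end{proof}

Call $M$ \emph{locally $kc$-small} if each point has an open neighborhood $U$ with $kc(U)<kc(M)$.

\begin{thm}\label{th:cohen}
In any Cohen extension of a model of \textsc{CH}, let $M$ be separable metrizable and not $\sigma$-compact.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item If $M$ is not locally $kc$-small then $k(M)=\cov(kc(M))$.
\item If $M$ is locally $kc$-small then $k(M)=\sup_{\mu<kc(M)}\cov(\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}
We first claim: if $\mu$ is uncountable and $kc(U)\ge\mu$ for every open neighborhood $U$ of some point $x$, then $k(M)\ge\cov(\mu)$.

Since $k(M)\ge kc(M)\ge\mu$, we may assume $\mu^\omega>\mu$. Let $\tau\le\mu$ be least with $\tau^\omega\ge\mu$, so $\tau^\omega=\mu^\omega>\tau$. By \textsc{CH}, $\tau$ is uncountable. By minimality, $\nu^\omega<\tau$ for all $\nu<\tau$. Hence $\cof(\tau)=\omega$, and we can choose infinite cardinals $\nu_n=\nu_n^\omega$ increasing to $\tau$.

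Let $(U_n)_n$ be a decreasing open base at $x$. By Lemma~\ref{l:thin}, for each $n$ there are distinct points $z_{n,F}\in U_n\setminus\{x\}$, indexed by $F\in[\nu_n]^{<\omega}$, only countably many of which lie in any $\sigma$-compact subset of $U_n$. So for compact $K\subseteq M$ the set
\[
C_K=\bigcup\{F:z_{n,F}\in K\text{ for some }n\}
\]
is countable. We now argue as in the proof of Brian's theorem. Given $\{\beta_i:i<\omega\}\subseteq\tau$, put $F_n=\{\beta_0,\dots,\beta_n\}\cap\nu_n$. The points $z_{n,F_n}$ converge to $x$, and if $K$ contains $z_{n,F_n}$ for infinitely many $n$, then $C_K$ contains every $\beta_i$. So any generating family yields a cofinal family of countable subsets of $\tau$. Thus $k(M)\ge\cov(\tau)=\cov(\mu)$, proving the claim.

Part (i) follows from the claim, with $\mu=kc(M)$, and \eqref{eq:GG}. In part (ii), the Lindel\"of property shows that $kc(M)$ has countable cofinality. It also shows that for each uncountable $\mu<kc(M)$ some point satisfies the hypothesis of the claim. This gives the lower bound. The upper bound follows from Lemma~\ref{l:basic}, because $\ell(M)\le\sup_{\mu<kc(M)}\cov(\mu)$.
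\end{proof}

\begin{cor}
Relative to a supercompact cardinal, the existence of a space $M$ with $kc(M)=\aleph_\omega$ and $k(M)=\aleph_{\omega+1}$ is independent of
\[\textsc{ZFC}\ +\ \bb=\aleph_1\ +\ \aleph_{\omega+1}<\cov(\aleph_\omega)<\cc .\]
In particular a cardinal in the interval \eqref{eq:GG} can be omitted.
\end{cor}
\begin{proof}
Start from Magidor's model \cite{Mag} of \textsc{CH} and $\cov(\aleph_\omega)>\aleph_{\omega+1}$, and let $\chi=\cov(\aleph_\omega)$. In $W_\chi$ there is such a space. After adding $\chi^+$ Cohen reals instead, Theorem~\ref{th:cohen} allows only the values $\aleph_\omega$ and $\cov(\aleph_\omega)$.
\end{proof}

\subsection{Is a \textsc{PCF} Hypothesis Necessary?}

\paragraph{Uncountable pcf and Mod Finite Products}
We first convert a countable set with uncountable pcf into a highly directed product of $\aleph_1$ cardinals. The chain condition argument is modeled on Szentmikl\'ossy's \cite{Sz} for compact spaces of countable tightness, with localization in the role of tightness.

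\begin{lem}\label{l:modfin}
Let $a$ be a countable set of regular cardinals with $\pcf(a)$ uncountable, and let $\theta$ be the supremum of the first $\omega_1$ members of $\pcf(a)$. Some c.c.c.\ extension $V'$ contains uncountable regular cardinals $\lambda_i<\theta$, for $i<\omega_1$, with the following property. In every c.c.c.\ extension of $V'$, any $\theta$ many members of $\prod_i\lambda_i$ have an upper bound modulo finite sets which lies in $V'$.
\end{lem}
\begin{proof}
Dropping finitely many elements, assume $\min a>\aleph_1$. Let $b$ consist of the first $\omega_1$ members of $\pcf(a)$, and let $T=J_{\le\theta}[b]$. The set $b$ is progressive and $\theta$ is singular. An uncountable subset of $b$ is cofinal in $\theta$, and so is not in $T$. By (P2), $\pcf(x)\subseteq b$ for all $x\in T$.

\emph{Claim.} If $s_\xi\subseteq b$, for $\xi<\omega_1$, are pairwise disjoint sets of the same finite size $n$, then there is a $\delta<\omega_1$ such that no member of $T$ meets every $s_\xi$ with $\xi<\delta$.

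This is trivial for $n=0$. For the inductive step, suppose that for each $\delta$ some $x_\delta\in T$ meets every $s_\xi$ with $\xi<\delta$. Pick $\rho_\xi\in s_\xi$ and let $s'_\xi=s_\xi\setminus\{\rho_\xi\}$. For each $\gamma<\omega_1$ the induction hypothesis gives a countable $Q_\gamma\subseteq[\gamma,\omega_1)$ such that the sets $\{\xi\in Q_\gamma:s'_\xi\cap x=\emptyset\}$, for $x\in T$, are all nonempty. They form a filter base. Extend it to an ultrafilter $U_\gamma$, and let $\mu_\gamma$ be the cofinality of $\prod_{\xi\in Q_\gamma}\rho_\xi/U_\gamma$.

If $Q_\gamma\subseteq\delta$ then $\rho_\xi\in x_\delta$ for $U_\gamma$-almost all $\xi$, so $\mu_\gamma\in\pcf(x_\delta)\subseteq b$. Also $\mu_\gamma\ge\min_{\xi\ge\gamma}\rho_\xi$, so the $\mu_\gamma$ are cofinal in $\theta$. By localization there is a countable $\Gamma$ with $\max\pcf\{\mu_\gamma:\gamma\in\Gamma\}>\theta$. Take $\delta$ containing $Q_\gamma$ for all $\gamma\in\Gamma$. Then (P2) gives $\pcf\{\mu_\gamma:\gamma\in\Gamma\}\subseteq\pcf(x_\delta)\subseteq b$. This contradiction proves the claim.

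Now force with pairs $(s,x)\in[b]^{<\omega}\times T$, where $(s',x')$ extends $(s,x)$ if $s\subseteq s'$, $x\subseteq x'$ and $(s'\setminus s)\cap x=\emptyset$. Given uncountably many conditions, thin them out to $(r\cup s_\xi,x_\xi)$, for $\xi<\omega_1$, with the $s_\xi$ pairwise disjoint and of equal size. Take $\delta$ from the claim. Choose $\eta\ge\delta$ with $s_\eta$ disjoint from the countable set $\bigcup_{\xi<\delta}x_\xi$, and then $\xi<\delta$ with $s_\xi\cap x_\eta=\emptyset$. The conditions indexed by $\xi$ and $\eta$ are compatible. So the forcing is c.c.c.

By density, the union of the first coordinates in the generic filter is an uncountable set $\{\lambda_i:i<\omega_1\}\subseteq b$ meeting each member of $T$ in a finite set. Let $V'$ be this extension. A c.c.c.\ extension of $V'$ is a c.c.c.\ extension of the original model. So any $\theta$ functions in $\prod_i\lambda_i$ there are pointwise bounded by the members of a ground model subset of $\prod b$ of size at most $\theta$. By (P1) that subset has a ground model bound modulo $T$. Its restriction to $\{\lambda_i:i<\omega_1\}$ is as required.
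\end{proof}

\paragraph{Failure of the Formula}

\begin{thm}\label{th:failure}
Suppose some countable set of regular cardinals has uncountable pcf, and let $\theta$ be as in Lemma~\ref{l:modfin}. In some c.c.c.\ extension there is a separable metrizable $M$, not $\sigma$-compact, with
\[k(M)\le\theta<\ell(M).\]
\end{thm}
\begin{proof}
Take $V'$ and $(\lambda_i)_i$ from Lemma~\ref{l:modfin}, let $X=(\prod_i\lambda_i)^{V'}$, and work in the model $W_{|X|}$ built over $V'$. As $\dd=\aleph_1$, there is a family $\{f_i:i<\omega_1\}$ cofinal in $\omega^\omega$ under the pointwise order. For $n,m<\omega$ put
\[
\mathcal{A}_{n,m}=\{A_{i,\alpha}: i<\omega_1,\ m\le f_i(n),\ \alpha<\lambda_i\},\quad\text{where } A_{i,\alpha}=\{x\in X:x(i)<\alpha\}.
\]
This is a cover of $X$, and a union of at most $\aleph_1$ families from $V'$. Lemma~\ref{l:realize} gives a space $M_{n,m}$ containing a copy of $X$, with $\sigma$-compact subsets $H^{n,m}_j$, and $F^{n,m}_{i,\alpha}\supseteq A_{i,\alpha}$ whenever $m\le f_i(n)$.

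Let $P_n=\bigoplus_mM_{n,m}$ and $M=\{\infty\}\cup\bigoplus_nP_n$, where the sum is open and the sets $\{\infty\}\cup\bigcup_{n'\ge n}P_{n'}$ form a base at $\infty$. Thus $M$ is the metric fan with its isolated points replaced by the spaces $M_{n,m}$.

A convergent sequence in $M$, together with its limit, is compact. So for each $n$ it meets only finitely many $M_{n,m}$, and hence for some $i$ it lies in $\{\infty\}\cup\bigcup\{M_{n,m}:m\le f_i(n)\}$. Being countable, it lies in the $\sigma$-compact set
\[
\{\infty\}\cup\bigcup\big\{H^{n,m}_j\cup F^{n,m}_{i,\alpha}: n<\omega,\ m\le f_i(n)\big\}
\]
for some $j<\omega_1$ and $\alpha<\lambda_i$. There are at most $\theta$ such sets, so $k(M)\le\theta$ by Lemma~\ref{l:glue}.

Every neighborhood of $\infty$ contains some $P_n$ as an open subset. So it remains to show that $kc_\omega(P_n)>\theta$ for each $n$. Let $\mathcal{S}$ be a family of at most $\theta$ many $\sigma$-compact subsets of $P_n$. For $S\in\mathcal{S}$ and each $m$, cover the trace of $S$ on the copy of $X$ in $M_{n,m}$ by countably many members of $\mathcal{A}_{n,m}$. Only countably many sets $A_{i,\alpha}$ are used in all. Hence there is a $g_S\in\prod_i\lambda_i$ such that, if the copy of $x\in X$ in $M_{n,m}$ belongs to $S$, then
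\[
m\le f_i(n)\ \text{ and }\ x(i)<g_S(i)\qquad\text{for some }i<\omega_1 .
\]
By Lemma~\ref{l:modfin} there is an $x\in X$ such that $\{i:x(i)<g_S(i)\}$ is finite for every $S\in\mathcal{S}$. Each $S$ then contains the copy of $x$ in $M_{n,m}$ for only finitely many $m$. These copies form a countable subset of $P_n$ contained in no member of $\mathcal{S}$.
\end{proof}

\paragraph{The Threshold $\aleph_{\omega_1}$}
Whether Theorem~\ref{th:formula} extends to the next cardinal is purely a question of \textsc{PCF} theory.

\begin{cor}\label{cor:sharp}
The following are equivalent.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item $\cov(\aleph_\delta)<\aleph_{\omega_1}$ for every $\delta<\omega_1$.
\item In every c.c.c.\ extension, $k(M)=\ell(M)\cdot\bb$ for all $M$ which are not locally compact and have $k(M)\le\aleph_{\omega_1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (i) is preserved by c.c.c.\ forcing, and by (P3) it makes $\aleph_{\omega_1}$ tractable, with a single set $R_0$. So (ii) follows from Theorem~\ref{th:formula}. If (i) fails, then it fails at a limit $\delta$. By (P3), Theorem~\ref{th:failure} then applies with $\theta=\aleph_{\omega_1}$, and (ii) fails.
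\end{proof}

We do not know whether every cardinal which is not tractable gives rise to a failure of \eqref{eq:main} in a c.c.c.\ extension.

\end{document}
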